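# A short proof of the sharp asymptotics of the perpetual Heston put boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Jeon and Oh determined how the exercise boundary of the perpetual American put in the Heston model meets the zero-variance axis. We give a short proof of both of their main theorems, for all parameters and with all constants. We test the obstacle equation against translates of one homogeneous solution of the leading adjoint equation. Fatou's lemma then gives tangency, and the three asymptotic laws follow from one barrier and one-variable analysis. No blow-up, compactness argument or Liouville theorem is used at the axis.

## 1. Results

Consider the Heston model
$$dS=(r-q)S\,dt+S\sqrt Y\,dW^1,\qquad dY=\kappa(\theta-Y)\,dt+\sigma\sqrt Y\,dW^2,\qquad d\langle W^1,W^2\rangle=\rho\,dt,$$
with $r>0$, $0\le q\le r$, $\kappa,\theta,\sigma>0$ and $|\rho|<1$. No Feller condition is imposed. For a strike $K>0$ let
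$$V(s,v)=\sup_\tau \mathbb E_{s,v}\big[e^{-r\tau}(K-S_\tau)^+\big],\qquad b(v)=\sup\big(\{s\in(0,K):V(s,v)=K-s\}\cup\{0\}\big).$$
Put $B=b(0)$, $d(v)=\log(B/b(v))$, and
$$\nu=\frac{2\kappa\theta}{\sigma^2},\qquad \Lambda=\frac{\sigma}{\sqrt{1-\rho^2}},\qquad c=\frac{2(r-q)-\rho\nu\sigma}{\sigma\sqrt{1-\rho^2}},\qquad C_c=1+e^{\pi c},$$
$$J=\int_0^\pi e^{c\vartheta}\sin^{\nu-2}\vartheta\,d\vartheta\quad(\nu>1),\qquad k_c=\lim_{\epsilon\to0}\Big(\frac1{C_c}\int_\epsilon^{\pi-\epsilon}\frac{e^{c\vartheta}}{\sin\vartheta}\,d\vartheta+\log\epsilon\Big).$$
For $\nu<1$, the function $\sin\pi p/\sin\pi(p-\nu)$ decreases from $\infty$ to $0$ on $(\nu,1)$ and has negative derivative. Let $\beta\in(\nu,1)$ be the point where it equals $e^{\pi c}$.

**Theorem 1** ([KJO, Theorem 1.1]). *As $v\searrow0$, we have $B-b(v)\sim Bd(v)$ and*
$$\Lambda d(v)\sim\begin{cases} v\Big(\dfrac{\nu-1}{J}\log\dfrac1v\Big)^{1/(\nu-1)},&\nu>1,\\[2mm] e^{1-k_c-1/C_c}\,v\exp\sqrt{\dfrac2{C_c}\log\dfrac1v},&\nu=1,\\[2mm] A^{-1/\beta}v^{\nu/\beta},&\nu<1.\end{cases}$$
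*Here $A\in(0,\infty)$ is given by the convergent integral (1).*

To state (1), let $k(x)=x^{-\nu}$ for $x>0$ and $k(x)=e^{-\pi c}|x|^{-\nu}$ for $x<0$. For any small $R>0$ set
$$M(\tau)=\frac{rK-qBe^{-\tau/\Lambda}}{rK-qB}\,\big(d^{-1}(\tau/\Lambda)\big)^\nu\,\mathbf 1_{\tau<R},\qquad r_M(x)=\int_0^\infty\big[k(x-\tau)-k(-\tau)-xk'(-\tau)\big]M(\tau)\,d\tau.$$
With $\mathrm B$ the Euler beta function, the formula is
$$A=-\frac1{\Theta'(\beta)}\int_0^\infty r_M(x)\,x^{\nu-2-\beta}dx,\qquad \Theta(p)=\mathrm B(p+1,1-\nu)+e^{-\pi c}\,\mathrm B(\nu-1-p,1-\nu).\tag{1}$$

**Theorem 2** ([KJO, Theorem 1.2]).

1. *$0<b<K$, and $b$ is continuous and strictly decreasing on $[0,\infty)$.*
2. *$(B-b(v))/v\to\infty$ as $v\searrow0$.*
3. *$B-b(v)=O(v^\mu)$ for $0<\mu<\min(\nu,1)$. If $\nu\ge1$, then $\log d(v)/\log v\to1$.*
4. *$b$ is real analytic on $(0,\infty)$, $b'<0$, and $b'(v)\to-\infty$ as $v\searrow0$.*
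5. *$d^{-1}$ is $C^1$ up to $0$, with derivative $0$ there. If $\nu\ge1$, it is not $C^{1,\epsilon}$ up to $0$ for any $\epsilon>0$.*

### Previous work

Lamberton and Terenzi [LT] proved the basic properties of the price. Shahgholian and Yeressian [SY] proved tangential touch for a related degenerate obstacle problem. Theorems 1 and 2 are due to Kim, Jeon and Oh [KJO], whose proof is the only one I know. Their companion paper [JKO] treats the geometry at finite maturity by the same methods and leaves the exact rates there open.

### What is new

The contribution is the proof. It replaces the main steps of [KJO] as follows.

| Step | In [KJO] | Here |
|---|---|---|
| $d(v)/v\to\infty$ | Blow-ups, small-time entry, zero–one law, smooth fit | Fatou's lemma |
| $d(v)=O(v^\mu)$ | Exit times, vertical identities, compactness of profiles | One explicit barrier |
| $b'\to-\infty$ | Uniform free boundary estimates at moving points | The maximum principle |
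| $\nu<1$ | Limit profiles, a nonlocal Liouville theorem, a Mellin contour shift | Abel's integral equation |
| $\nu\ge1$ | Compactness and quantitative regularity of profiles | A dyadic sum and one averaging |

The proof also gives two estimates that are not in [KJO].

* For $\nu<1$, the relative error in Theorem 1 is $O(v^\epsilon)$ for some $\epsilon>0$.
* For all $\nu$, one has $d'(v)\ge\epsilon_0\,d(v)/v$ for small $v$, with $\epsilon_0>0$. So the unspecified modulus in [KJO, Theorem 3.12] can be taken linear.

### Credit

Lemma 3 comes from [KJO] and is reproved below. The kernel $P_\nu$, the Mellin transform behind (1), and the differential equations that end the cases $\nu\ge1$ also come from there. For $\nu\ge1$, Proposition 5 is a variant of their axis equation. Extracting a coefficient by testing against a singular adjoint solution is a classical idea [MP]. Lemma 7 uses Alt's directional monotonicity argument; see [PSU, Chapter 4]. The function $F^*$ in Lemma 8 imitates Tao's frequency envelopes.

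## 2. Set-up

Let $\mathcal G$ be the generator of $(S,Y)$ minus $r$. We use three standard facts.

**(S1)** $V$ is continuous and positive on $(0,\infty)\times[0,\infty)$, convex and nonincreasing in $s$, and nondecreasing in $v$. Also $(K-s)^+\le V\le K$. For the price $V_T$ with maturity $T$ see [LT, Proposition 4.1], and note that $0\le V-V_T\le Ke^{-rT}$.

**(S2)** The discounted value process is a supermartingale. In $\{v>0\}$, where $\mathcal G$ is locally uniformly elliptic, $V\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $\mathcal GV=0$ where $V>K-s$. This is the classical interior theory of optimal stopping [BL, PS].

**(S3)** Let $w\ge0$ lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$ and solve $Lw=f\mathbf 1_{w>0}$ in a planar domain. Suppose that $L$ is elliptic with analytic coefficients and $f>0$ is analytic. Then the free boundary is an analytic arc near each of its points at which $\{w=0\}$ has positive density [C, KN].

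Fact (S3) is not needed for Theorem 1. The letter $C$ denotes constants that may change from line to line.

**Lemma 3.** *We have $0<b<K$, and $0\le V(s,v)-V(s,0)\le Cv$ for $s>0$ and $0\le v\le1$.*

*Proof.* The function $V-K+s$ is convex in $s$ and lies in $[0,s]$. So it vanishes exactly for $s\le b(v)$, and $b$ is nonincreasing. Since $V(K,v)>0$, we have $b<K$.

If $b(v_*)=0$, then $\mathcal G(V-K+s)=rK-qs$ for all $s>0$ and $v>v_*$. The operator $\mathcal G$ commutes with dilations of $s$. Replacing $s$ by $\epsilon s$ and letting $\epsilon\to0$ gives $0=rK$ in distributions, which is false.

The function $V$ is $K$-Lipschitz in $\log s$, because the payoff is. Start at $(s,0)$ and run the process for time $v$. Since $\mathbb EY_u\le\kappa\theta u$, Itô's isometry gives $\mathbb E|\log(S_v/s)|\le Cv$. The supermartingale property then gives
$$\mathbb E[V(s,Y_v)-V(s,0)]\le Cv.$$
The variable $Y_v/v$ has a gamma law with shape $\nu$ and scale bounded below, so $\mathbb P(Y_v\ge v)\ge1/C$. Monotonicity of $V$ in the variance finishes the proof. ∎

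We work in the coordinates $x=\Lambda\log(s/B)$ and $y=v$. Put
$$t(y)=\Lambda d(y),\qquad w=\frac{\sigma^2(V-K+s)}{2(rK-qB)},\qquad f(x)=\frac{rK-qs}{rK-qB},\qquad m=\frac{\rho}{\sqrt{1-\rho^2}}.$$
Then $f(0)=1$ and $f'\le0$. So far we know only that $t$ is finite, nonnegative and nondecreasing. In $\{y>0\}$ we have
$$Lw=f\mathbf 1_{\mathcal C},\qquad \mathcal C=\{w>0\}=\{x>-t(y)\},\tag{2}$$
where $L=2\sigma^{-2}\mathcal G$ is given by
$$L=L_0-\sigma^{-2}(\Lambda y\partial_x+2\kappa y\partial_y+2r),\qquad L_0=y\partial_x^2+y(\partial_y+m\partial_x)^2+\nu(\partial_y+m\partial_x)+c\partial_x.$$

The function $w$ is $C^1$ in $\{y>0\}$, and its gradient vanishes outside $\mathcal C$. By (S1), it is convex in $x$, with $w_y\ge0$ and $0\le w\le\Lambda w_x\le Cs$. For $y\le1$, Lemma 3 and convexity give
$$0\le w(x,y)-w(x,0)\le Cy,\qquad w_x(x,y)\le\frac{w(0,y)}{|x|}\le\frac{Cy}{|x|}\quad\text{if }x<0.\tag{3}$$

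## 3. One test function and one identity

In the coordinates $(\xi,y)$ with $\xi=x-my$, the formal adjoint of $L_0$ is
$$L_0^*=y(\partial_\xi^2+\partial_y^2)+(2-\nu)\partial_y-c\partial_\xi.$$
Write $\tilde u=u-m$. The function $\psi(x,y)=y^{-\lambda}\Psi(x/y)$ solves $L_0^*\psi=0$ exactly when $\Psi(u)$ solves
$$(1+\tilde u^2)\Psi''+\big((\nu+2\lambda)\tilde u-c\big)\Psi'+\lambda(\lambda+\nu-1)\Psi=0.\tag{4}$$
Define
$$P_\mu(u)=(1+\tilde u^2)^{-\mu/2}e^{c(\pi/2+\arctan\tilde u)},\qquad\text{so that}\qquad(1+\tilde u^2)P_\mu'+(\mu\tilde u-c)P_\mu=0.\tag{5}$$
The function $|u|^\mu P_\mu(u)$ is analytic in $1/u$ at $-\infty$ and at $+\infty$, with values $1$ and $e^{\pi c}$ respectively.

We choose $\lambda$, $\Psi$ and an auxiliary exponent $\gamma$ as follows.

* If $\nu\ge1$, let $\lambda=0$ and $\gamma=\frac12$, and let $\Psi$ be a primitive of $P_\nu$.
* If $\nu<1$, let $\lambda=\beta-\nu$, $\alpha=1-\beta$ and $\gamma=\alpha+\nu/2$. Thus $\alpha+\lambda=1-\nu$. With $\Pi=P_{2-\nu}/\int_{\mathbb R}P_{2-\nu}$, let
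$$\Psi(u)=\int_{\mathbb R}(u-\tau)_+^\alpha\,\Pi(\tau)\,d\tau.$$

In both cases $\Psi$ is smooth, $\Psi'>0$, and $0<\gamma<1-\lambda$.

**Lemma 4.** *We have $L_0^*\psi=0$, and the following hold.*

(a) *$|\Psi^{(j)}(u)|\le C(1+|u|)^{\gamma-j}$ for $0\le j\le3$.*

(b) *The flux $\Phi=y\psi_y+(1-\nu)\psi$ satisfies $|\Phi|\le C|x|^{-\lambda}$. For $x>0$ it has a limit as $y\to0$, and the limit does not depend on $x$.*

(c) *If $\nu<1$, then $\Xi(u)=\Psi(u)-u_+^\alpha$ is bounded, and $|\Xi^{(j)}(u)|\le C|u|^{-j}$ for $u<0$ and $j=1,2$.*

*Proof.* With $u=x/y$ we have $\Phi=y^{-\lambda}[(1-\nu-\lambda)\Psi-u\Psi']$. For $\nu\ge1$ all claims follow at once from (5).

Let $\nu<1$. Differentiating (5) shows that $\Pi$ solves (4) with $2-\nu$ in place of $\lambda$. Hence
$$\psi(x,y)=\int_0^\infty y^{\nu-2}\,\Pi\Big(\frac{x-\tau}y\Big)\tau^\alpha d\tau$$
is a superposition of solutions. The integrand and its derivatives are $O(\tau^{-1-\lambda})$, so $L_0^*\psi=0$. Moreover $|\Xi|\le\int|\tau|^\alpha\Pi(\tau)\,d\tau<\infty$.

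Equation (4) has a regular singular point at infinity. Its exponents are $\alpha$ and $-\lambda$, and they differ by $1-\nu\notin\mathbb Z$. So near $\pm\infty$,
$$\Psi=a_\pm|u|^\alpha(1+\cdots)+a'_\pm|u|^{-\lambda}(1+\cdots),$$
where the brackets are convergent power series in $1/u$. Since $\Xi$ is bounded, $a_-=0$ and $a_+=1$. Therefore
$$a_+'=\lim_{u\to\infty}u^\lambda\,\Xi(u)=\lim_{u\to\infty}\int_{\mathbb R} u^{2-\nu}\Pi(u\tau)\big[(1-\tau)_+^\alpha-1\big]d\tau.$$
By dominated convergence and an integration by parts, this is a constant multiple of
$$\int_0^\infty\tau^{\nu-2}\Big([(1+\tau)^\alpha-1]+e^{\pi c}[(1-\tau)_+^\alpha-1]\Big)d\tau=\frac{\alpha}{1-\nu}\big(\mathrm B(\nu,\lambda)-e^{\pi c}\,\mathrm B(\nu,\alpha)\big).$$
The reflection formula gives $\mathrm B(\nu,\lambda)/\mathrm B(\nu,\alpha)=\sin\pi\alpha/\sin\pi\lambda$. This equals $e^{\pi c}$ by the definition of $\beta$, so $a'_+=0$.

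The expansions now give (a) and (c). They also show that $|u|^\lambda(\alpha\Psi-u\Psi')$ is bounded and tends to $0$ at $+\infty$. This gives (b). ∎

For $\delta>0$ put
$$D_\delta(y)=\psi(\delta-t(y),y)-\psi(-t(y),y)\ge0.$$

**Proposition 5.** *There are a constant $N$ and a bounded function $g\ge0$ on $(0,1)$, with $g(y)=f(-t(y))\ge1$ for $y\le\frac12$, such that*
$$\int_0^1D_\delta\,g\,dy=N\delta+O(\delta^{1+\gamma})\qquad(\delta\searrow0).\tag{6}$$

*Proof.* Let $U$ denote any of the functions $\psi$, $y\psi_x$, $y\psi_y$. Write $[U]=U(x+\delta,y)-U(x,y)$. By Lemma 4(a),
$$|\partial_x^jU|\le Cy^{-\lambda-\gamma}(|x|+y)^{\gamma-j},\qquad j=0,1,2.\tag{7}$$
The factor $y^{-\lambda-\gamma}$ is integrable at $0$.

For $\phi\in C_c^\infty(\{y>0\})$, testing (2) against $-\phi_x$ gives
$$\int(f\phi)(-t(y),y)\,dy=\iint\big(w_x\,L^*\phi-f'\mathbf 1_{\mathcal C}\,\phi\big).\tag{8}$$
This needs no regularity of $t$. Fix $0\le\chi\in C_c^\infty(\mathbb R\times(-1,1))$ with $\chi=1$ on $[-t(1),0]\times[0,\frac12]$. We claim that (8) also holds for $\phi=\chi[\psi]$.

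Since $L_0^*[\psi]=0$, the function $L^*\phi$ is a combination of the three functions $[U]$. Its coefficients are smooth, compactly supported and independent of $\delta$. So both sides of (8) converge absolutely.

Apply (8) to $\zeta\phi$, where $\zeta(y)$ is $0$ for $y\le\epsilon$ and $1$ for $y\ge2\epsilon$, with $\zeta^{(j)}=O(\epsilon^{-j})$. Put
$$Q=y^{-\lambda-\gamma}\big(|x|^{\gamma-1}+|x+\delta|^{\gamma-1}\big)\mathbf 1_{\operatorname{supp}\chi}.$$
By (7), the functions $[\psi]$, $\phi_x$ and $y\phi_{xy}$ are $O(Q)$ on $\operatorname{supp}\chi$. Direct computation gives
$$L^*(\zeta\phi)-\zeta L^*\phi=(y\zeta'\phi)_y+\zeta'\chi[\Phi]+O(Q\,\mathbf 1_{y<2\epsilon}).$$
We integrate each term against $w_x$ and let $\epsilon\to0$.

* The last term contributes $o(1)$, because $Q$ is integrable and $w_x$ is bounded.
* The first term contributes $-\iint\big(w(x,y)-w(x,0)\big)(y\zeta'\phi_x)_y$. By (3) this is $O(\iint_{y<2\epsilon}Q)=o(1)$.
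* For the middle term, note that $w_x[\Phi]\to0$ as $y\to0$ for almost every $x$. This follows from Lemma 4(b) if $x>0$, and from (3) if $x<0$. The bound in Lemma 4(b) allows dominated convergence, so $\int w_x\chi[\Phi]\,dx\to0$.

This proves the claim. With $g(y)=(\chi f)(-t(y),y)$, identity (8) now reads
$$\int_0^1 D_\delta\,g\,dy=\sum_U\iint G_U\,[U],$$
where the $G_U$ are bounded, have bounded support and do not depend on $\delta$. Use (7) with $j=1$ on $|x|<2\delta$ and with $j=2$ on $|x|>2\delta$. This gives
$$\int_{\mathbb R}\big|[U]-\delta U_x\big|\,dx\le Cy^{-\lambda-\gamma}\delta^{1+\gamma}.$$
Hence (6) holds with $N=\sum_U\iint G_UU_x$. ∎

## 4. Geometry of the boundary

**Lemma 6.** *As $v\searrow0$, we have $t(v)/v\to\infty$, and $t(v)=O(v^\mu)$ for every $0<\mu<\min(\nu,1)$.*

*Proof.* Divide (6) by $\delta$ and apply Fatou's lemma:
$$\int_0^1y^{-1-\lambda}\,\Psi'(-t(y)/y)\,g\,dy<\infty.\tag{9}$$
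If $t(v)\le av$ for some $v\le\frac12$, then $t(y)/y\le2a$ on $[v/2,v]$. That interval contributes at least $(\log2)\min_{[-2a,0]}\Psi'$ to (9). For fixed $a$, this is impossible once $v$ is small. So $t(v)/v\to\infty$.

For the upper bound put $p=1-\mu$, $z=(x,y)$ and $z_0=(-t(v)/2,0)$. Consider the barrier
$$\varphi=y^p-\epsilon|z-z_0|^p-v^p.$$
Since $|z-z_0|\ge y$ and $p<1$, we have $L\varphi\ge\big(p(\nu-\mu)-C\epsilon-Cy\big)y^{p-1}$ for $y<1$. Fix $\epsilon$ and then $y_0<1$, independently of $v$, so small that $2^p(1-\epsilon)>1$ and
$$L\varphi\ge0,\qquad\epsilon^{-1/p}y\le t(y)/4\qquad\text{for }0<y\le y_0.$$

On the closure of the bounded set $\Omega=\{\varphi>0,\ y<y_0\}$ we have $y\ge v$ and $|z-z_0|\le t(y)/4$. Hence $x\ge-\frac34t(y)$ there. So $\overline\Omega\subset\mathcal C$, and $Lw_x=f'\le0$ in $\Omega$.

On the top side of $\Omega$, convexity gives $w_x\ge w_x(-\frac34t(y_0),y_0)=:c_0>0$, while $\varphi\le1$. On the rest of $\partial\Omega$ we have $\varphi=0\le w_x$. The maximum principle gives $w_x\ge c_0\varphi$ in $\Omega$. At the point $(-t(v)/2,2v)$, this and (3) give $v^p\le Cv/t(v)$. ∎

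**Lemma 7.** *For each $v>0$ there are $a_1,a_2>0$ such that*
$$a_1\le\frac{t(y)-t(v)}{y-v}\le a_2\qquad\text{for }y\text{ near }v.$$
*For small $v$ one can take $a_1=\epsilon_0t(v)/v$, with $\epsilon_0>0$ independent of $v$.*

*Proof.* It suffices to show that $a_1w_x\le w_y\le a_2w_x$ near $z_0=(-t(v),v)$. Then $w$ is nondecreasing in the direction $(-a_1,1)$ and nonincreasing in the direction $(-a_2,1)$. This confines the free boundary between the two corresponding lines through $z_0$.

Differentiating (2) gives, in $\mathcal C$,
$$Lw_x=f',\qquad L(\Lambda w_x-w)\le-1,\qquad yLw_y=-f+\nu w_y+(c+\nu m)w_x-2r\sigma^{-2}w.\tag{10}$$
Let $\mathcal B$ be the closed disc with centre $z_0$ and radius $2R\le v/2$. For $z,z_1\in\mathcal B$ we have $yL|z-z_1|^2\le C_1v^2$, with $C_1$ bounded for bounded $v$. Let $Z$ be a linear combination of $w$, $w_x$ and $w_y$. Suppose that, for some $\epsilon>0$,
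$$Z\ge-\epsilon\ \text{ in }\mathcal B,\qquad yLZ<-C_1\epsilon v^2/R^2\ \text{ in }\mathcal B\cap\{Z<0\}.\tag{11}$$

Then $Z(z_1)\ge0$ whenever $|z_1-z_0|<R$. Otherwise $Z+\epsilon|z-z_1|^2/R^2$ would have a negative minimum inside $\mathcal B$. At that point $Z<0$, so the point lies in $\mathcal C$. Applying $L$ at a negative minimum gives a nonnegative value, contrary to (11).

We apply this three times.

* Take $Z=\Lambda w_x-w-aw_y$ and $R=v/4$. Both $w_y$ and $Lw_y$ are bounded in $\mathcal B\cap\mathcal C$, so (11) holds for small $a>0$. This gives $a_2=\Lambda/a$.
* Take $Z=w_y-a_1w_x$. Since $w$ and $\nabla w$ vanish at $z_0$, (10) gives $yLw_y\le-\frac12$ in $\mathcal B\cap\mathcal C$ if $R$ is small. Then (11) holds for small $a_1>0$.
* For small $v$, take the same $Z$ with $R=v/4$ and $a_1=\epsilon_0t(v)/v$. By (3) and Lemma 6, $w_x\le Cv/t(v)=o(1)$ in $\mathcal B$. So $Z\ge-C\epsilon_0$. Where $Z<0$ we have $w_y\le C\epsilon_0$, and hence $yLZ\le-1+C\epsilon_0+o(1)$. So (11) holds for a fixed small $\epsilon_0$. ∎

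**Proof of Theorem 2.** Lemmas 3, 6 and 7 give parts 1–3, and also $B-b\sim Bd$.

At each free boundary point with $y>0$, the contact set contains a quadrant. By (S3) the boundary is an analytic arc there. By Lemma 7 its tangent is neither horizontal nor vertical, so $d$ is analytic with $d'>0$. The same lemma gives $d'(v)\ge\epsilon_0d(v)/v\to\infty$. This proves part 4 and the first claim of part 5.

If $d^{-1}$ were $C^{1,\epsilon}$, we would have $v\le Cd(v)^{1+\epsilon}$. For $\nu\ge1$ this contradicts part 3. ∎

From now on we write $t=t(y)$ inside integrals.

## 5. Proof of Theorem 1 for $\nu<1$

By Lemma 4(c),
$$D_\delta=y^{\nu-1}(\delta-t)_+^\alpha+y^{-\lambda}\Big[\Xi\Big(\frac{\delta-t}y\Big)-\Xi\Big(\frac{-t}y\Big)\Big].$$
So the main term in (6) is the Abel integral
$$I(\delta)=\int_0^1(\delta-t)_+^\alpha\,y^{\nu-1}g\,dy.$$

**Step 1: a first bound.** Take $\delta=2t(v)$ with $v$ small. For $y\le v$,
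$$D_\delta\ge y^{\nu-1}\big(t(v)^\alpha-Cv^\alpha\big)\ge\tfrac12y^{\nu-1}t(v)^\alpha.$$
Since $D_\delta\ge0$ elsewhere, (6) gives
$$v^\nu\le Ct(v)^{\beta+\epsilon}\tag{12}$$
with $\epsilon=0$.

**Step 2: $I$ is asymptotically linear.** Suppose that (12) holds for some $\epsilon\ge0$. Put $\epsilon'=\min(\gamma,\epsilon+\alpha\lambda)$. Since $\beta(1-\lambda)=\nu+\alpha\lambda$ and $1-\lambda>\nu$, we have $\nu(1+\epsilon')<(\beta+\epsilon)(1-\lambda)$. Hence (12) gives
$$\int_0^1y^{-\lambda}t^{-1-\epsilon'}dy<\infty.$$
Lemma 4(c), used separately for $t<2\delta$ and $t\ge2\delta$, gives
$$\Big|\Xi\Big(\frac{\delta-t}y\Big)-\Xi\Big(\frac{-t}y\Big)-\frac\delta y\,\Xi'\Big(\frac{-t}y\Big)\Big|\le C\min\Big(\frac\delta t,\frac{\delta^2}{t^2}\Big)\le C\Big(\frac\delta t\Big)^{1+\epsilon'}.$$
So the $\Xi$ terms in (6) contribute a multiple of $\delta$ plus $O(\delta^{1+\epsilon'})$. Therefore
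$$I(\delta)=A_0\delta+O(\delta^{1+\epsilon'})\quad\text{for some }A_0\ge0.\tag{13}$$

Suppose that $A_0=0$. Since $I(2t(v))\ge t(v)^\alpha v^\nu/\nu$, estimate (12) then holds with $\epsilon'$ in place of $\epsilon$. After finitely many repetitions it holds with $\epsilon=\gamma$, that is, $v^\nu\le Ct(v)^{1+\nu/2}$. This contradicts Lemma 6. So $A_0>0$.

**Step 3: Abel inversion.** Let $\mathcal M(\delta)=\nu\int_{t<\delta}y^{\nu-1}g\,dy$. By Fubini's theorem,
$$\int_0^\delta(\delta-\tau)^{-\alpha}I(\tau)\,d\tau=\frac{\mathrm B(1-\alpha,1+\alpha)}\nu\int_0^\delta\mathcal M(\tau)\,d\tau.$$
By (13) there are $A>0$ and a small $\epsilon>0$ such that
$$\int_0^\delta\mathcal M=\frac{A}{1+\beta}\,\delta^{1+\beta}\big(1+O(\delta^{2\epsilon})\big).$$
As $\mathcal M$ is nondecreasing, $\mathcal M(\delta)$ lies between its averages over the two adjacent intervals of length $\delta^{1+\epsilon}$. So $\mathcal M(\delta)=A\delta^\beta(1+O(\delta^\epsilon))$. Also $\mathcal M(t(v))=v^\nu(1+O(t(v)))$, because $g=1+O(t)$. Hence
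$$v^\nu=A\,t(v)^\beta\big(1+O(t(v)^\epsilon)\big).\tag{14}$$
This is the asserted power law, with a remainder.

**Step 4: formula (1).** Let $j(u)=k(u-1)-k(-1)-uk'(-1)$. Then $r_M(x)=\int_0^\infty j(x/\tau)\tau^{-\nu}M(\tau)\,d\tau$.

The function $j$ is locally integrable, $O(u^2)$ at $0$ and $O(u)$ at $\infty$. For $\nu<p<\nu+1$, the beta integral (continued by subtracting two Taylor terms) and the reflection formula give
$$\int_0^\infty j(u)u^{\nu-2-p}du=\Theta(p)=\mathrm B(p+1,1-\nu)\Big(1-e^{-\pi c}\frac{\sin\pi p}{\sin\pi(p-\nu)}\Big).$$
So $\Theta$ has a simple zero at $\beta$. In particular, subtracting $A\tau^\beta$ from $M$ does not change $r_M$.

By (14), for small $\epsilon>0$ we have $|M-A\tau^\beta|\le C\tau^{\beta+\epsilon}$ and $M\le C\tau^{\beta-\epsilon}$ on $(0,\infty)$. Hence
$$|r_M(x)|\le Cx^{\beta+1-\nu}\min(x^\epsilon,x^{-\epsilon}).$$
So the integral on the left below converges for $p$ near $\beta$ and is continuous there. For $\nu<p<\beta$, Fubini's theorem gives
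$$\int_0^\infty r_M(x)x^{\nu-2-p}dx=\Theta(p)\int_0^RM(\tau)\tau^{-1-p}d\tau=\Theta(p)\Big(\frac A{\beta-p}+O(1)\Big).$$
Letting $p\nearrow\beta$ proves (1). ∎

## 6. Proof of Theorem 1 for $\nu\ge1$

Now $D_\delta=\int_{-t/y}^{(\delta-t)/y}P_\nu$. Put
$$h(\delta)=\int_{t<\delta}g\,dy,\qquad\eta(\delta)=\frac{h(\delta)}\delta.$$
The function $t$ is continuous and strictly increasing, so we may use it as the variable of integration. Then $g\,dy=dh(t)$, and $y\sim h(t)$ as $t\to0$. By Lemma 6, $\eta(\delta)\to0$ and $\delta^\epsilon=o(\eta(\delta))$ for every $\epsilon>0$. Define
$$F(\delta)=\int_0^\delta\frac1yP_\nu\Big(\frac{-t}y\Big)dh(t),\qquad n(\delta)=\frac1\delta\int_0^{2\delta}D_\delta\,dh(t).$$
By (9), $F$ is bounded. Its integrand is asymptotic to $h(t)^{\nu-1}t^{-\nu}$. So, for small $\delta$,
$$\eta(\delta)^\nu\le CF(\delta),\qquad F(2\delta)-F(\delta)\le C\eta(2\delta)^\nu.\tag{15}$$
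In particular $\delta^{1/2}=o(F(\delta))$.

### 6.1. Slow variation

A positive function $F$ is *slowly varying* if $F(\tau\delta)\sim F(\delta)$ as $\delta\to0$, for each $\tau>0$.

**Lemma 8.** *The function $F$ is slowly varying, and $n\sim F$. Moreover $\eta=O(F)$ if $\nu>1$, and $\eta=o(F)$ if $\nu=1$.*

*Proof.* For $t>2\delta$, (5) gives $D_\delta=\frac\delta yP_\nu(-t/y)(1+O(\delta/t))$. So (6) reads
$$N=n(\delta)+F(\infty)-F(\delta)+O\big(E(\delta)+\delta^{1/2}\big),$$
where
$$E(\delta)=\int_\delta^\infty\frac\delta t\,dF(t)=\int_1^\infty\big(F(\tau\delta)-F(\delta)\big)\frac{d\tau}{\tau^2}\to0.$$
For $t<2\delta$ we have $D_\delta\le C(\delta/y)^{1/2}$, so $n(\delta)\le C\eta(2\delta)^{1/2}\to0$. Therefore
$$N=F(\infty),\qquad n(\delta)=F(\delta)+O\big(E(\delta)+\delta^{1/2}\big).\tag{16}$$

For $t<2\delta$ we also have $D_{4\delta}\ge\int_{-t/y}^{t/y}P_\nu$. As $\delta\to0$, the right side tends uniformly to $\int_{\mathbb R}P_\nu$, which is infinite if $\nu=1$. Hence
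$$\eta(2\delta)=O(n(4\delta))\ \text{ if }\nu>1,\qquad\eta(2\delta)=o(n(4\delta))\ \text{ if }\nu=1.\tag{17}$$
In both cases $\eta(2\delta)^\nu=o(n(4\delta))$.

Let $F^*(\delta)=\sup_{\tau\ge1}\tau^{-1/2}F(\tau\delta)$. Then $F^*(\tau\delta)\le\tau^{1/2}F^*(\delta)$ for $\tau\ge1$, and $E\le2F^*$. So $n=O(F^*)$ by (16), and (15) gives $F(2\delta)-F(\delta)=o(F^*(\delta))$. Since $F$ is bounded, for each $\epsilon>0$ there is $C_\epsilon$ with
$$F(2\delta)-F(\delta)\le\epsilon F^*(\delta)+C_\epsilon\delta^{1/2}\qquad\text{for all }\delta>0.$$
Sum this over the points $2^i\delta$ with $1\le2^i\le\tau$:
$$F(\tau\delta)-F(\delta)\le4\tau^{1/2}\big(\epsilon F^*(\delta)+C_\epsilon\delta^{1/2}\big),\qquad\tau\ge1.$$
Here $\epsilon$ is arbitrary and $\delta^{1/2}=o(F)$. It follows that $F^*\sim F$, that $F$ is slowly varying, and that $E=o(F)$. Now (16) and (17) give the remaining claims. ∎

### 6.2. The case $\nu>1$

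The substitution $\vartheta=\pi/2+\arctan\tilde u$ gives $\int_{\mathbb R}P_\nu=J$, so $0\le D_\delta\le J$. Fix $\epsilon\in(0,1)$. As $\delta\to0$, $D_\delta$ tends uniformly to $J$ on $t<(1-\epsilon)\delta$, and to $0$ on $(1+\epsilon)\delta<t<2\delta$. Since $h(2\delta)=O(\delta F(\delta))$, we get
$$Jh((1-\epsilon)\delta)-o(\delta F(\delta))\le\delta\,n(\delta)\le Jh((1+\epsilon)\delta)+o(\delta F(\delta)).\tag{18}$$
As $n\sim F$ is slowly varying and $\epsilon$ is arbitrary, this gives $J\eta\sim F$.

The function $G(v)=F(t(v))$ therefore satisfies
$$vG'(v)=P_\nu(-t(v)/v)\,g(v)\sim(v/t(v))^\nu\sim(G(v)/J)^\nu.$$
Integration gives $G^{1-\nu}\sim(\nu-1)J^{-\nu}\log(1/v)$. Hence
$$\frac{t(v)}v\sim\frac J{G(v)}\sim\Big(\frac{\nu-1}J\log\frac1v\Big)^{1/(\nu-1)}.\qquad∎$$

### 6.3. The case $\nu=1$

The same substitution gives $\int_{-u}^uP_1=C_c(\log u+k_c)+o(1)$ as $u\to\infty$. So we can choose the additive constant in $\Psi$ so that
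$$\Psi(u)=\Xi(u)+\begin{cases}-\log|u|,&u<0,\\ e^{\pi c}\log u+C_ck_c,&u>0,\end{cases}\tag{19}$$
where $\Xi$ is analytic in $1/u$ and vanishes at $\pm\infty$. Thus $|\Xi(u)|\le C|u|^{-1/2}$ for all $u\ne0$. Also $|\Xi^{(j)}(u)|\le C|u|^{-1-j}$ for $u<0$ and $j=1,2$.

**Step 1: the leading order.** For fixed $\epsilon\in(0,1)$ and small $\delta$, (19) gives:

* $D_\delta\le C_c\log(\delta/y)+O(1)$ for $t<2\delta$;
* $D_\delta=C_c\log(\delta/y)-\log(\delta/t)+O_\epsilon(1)$ for $t<(1-\epsilon)\delta$;
* $D_\delta=O_\epsilon(1)$ for $(1+\epsilon)\delta<t<2\delta$.

Since $\eta=o(F)$, both $h(2\delta)$ and $\int_0^\delta\log(\delta/t)\,dh=\int_0^\delta\eta\,dt$ are $o(\delta F(\delta))$. For $x=(1\pm\epsilon)\delta$ we have
$$\int_0^x\log(\delta/y)\,dh=h(x)\big(\log(1/\eta(x))+O_\epsilon(1)\big).$$
So (18) holds with $C_ch\log(1/\eta)$ in place of $Jh$. Hence $F\sim C_c\eta\log(1/\eta)$, and $\eta\sim F/(C_c\log(1/F))$ is slowly varying.

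Potter's bounds [BGT, Theorem 1.5.6] now apply: for each $\epsilon>0$,
$$\big|\log(\eta(t)/\eta(\delta))\big|\le\epsilon\big(1+|\log(t/\delta)|\big)\qquad\text{for all small }t,\delta.\tag{20}$$
The ratio $h(\tau\delta)/h(\delta)$ tends to $\tau$. By (20) and the boundedness of $h$, it is at most $C\max(\tau^{1/2},\tau^{3/2})$. Consequently
$$\frac1{h(\delta)}\int_0^\infty\varphi(t/\delta)\,dh(t)\to\int_0^\infty\varphi(\tau)\,d\tau\tag{21}$$
for each continuous $\varphi$ on $(0,\infty)$ that is $O(|\log\tau|)$ at $0$ and $O(\tau^{-2})$ at $\infty$.

**Step 2: the next order.** For $x>0$, (19) gives the exact identity
$$D_x-\frac xyP_1\Big(\frac{-t}y\Big)=\mathbf 1_{t<x}\Big[C_c\Big(\log\frac ty+k_c\Big)-\Big(\frac xt-1\Big)\Big]+\omega\Big(\frac tx\Big)+\mathcal E_x,\tag{22}$$
where
$$\omega(\tau)=\begin{cases}e^{\pi c}\log(1/\tau-1)-1,&\tau<1,\\-\log(1-1/\tau)-1/\tau,&\tau>1,\end{cases}\qquad\mathcal E_x=\Xi\Big(\frac{x-t}y\Big)-\Xi\Big(\frac{-t}y\Big)-\frac xy\,\Xi'\Big(\frac{-t}y\Big).$$
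Integrate (22) against $dh(t)$ and average over $0<x<\delta$. The averaging removes the logarithmic singularities at $t=x$. Three of the terms contribute only $o(h(\delta))$.

* The left side contributes $O(\delta^{3/2})=o(h(\delta))$, by (6) and $N=F(\infty)$.
* The integrals of $\omega$ over $(0,1)$ and $(1,\infty)$ are $-1$ and $\sum_{i\ge2}\frac1{i(i-1)}=1$. So $\varphi(\tau)=\int_0^1\omega(\tau/x)\,dx$ has integral zero. It is admissible in (21), so $\omega$ contributes $o(h(\delta))$.
* By the bounds on $\Xi$, the average of $|\mathcal E_x|$ is at most
$$C(y/t)^{1/2}\min(1,\delta^2/t^2)+C\delta\,y\,t^{-2}\mathbf 1_{t<2\delta}.$$
The first part integrates to $o(h(\delta))$, by (21) and $y/t\to0$. The second integrates to at most $C\delta\int_0^{2\delta}\eta\,dF\le C\delta F(2\delta)^2$. This is $o(h(\delta))$ by Step 1.

It remains to evaluate the bracket in (22). By (20) and (21),
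$$\int_0^\delta\Big|\log\frac ty-\log\frac1{\eta(\delta)}\Big|\,dh=o(h(\delta)).$$
By Fubini's theorem, $\int_0^x(x/t-1)\,dh=x\int_0^x\eta(t)\,dt/t$. Define
$$\bar\eta(\delta)=2\int_0^1\tau\,\eta(\tau\delta)\,d\tau\sim\eta(\delta),\qquad G(\delta)=\int_0^\delta\bar\eta(t)\,\frac{dt}t.$$
Multiplied by $2/\delta$, the averaged identity becomes
$$G=C_c\,\bar\eta\,\Big(\log\frac1{\bar\eta}+k_c+o(1)\Big).\tag{23}$$

**Step 3: integration.** Put $\ell=\log(1/\delta)$, $H=\log(1/\bar\eta)$ and $T=\log(1/G)$. Since $\delta G'=\bar\eta$, equation (23) says
$$\frac{d\ell}{dT}=e^{H-T}=C_c(H+k_c+o(1)).$$
The second equality gives $H\sim T$, and then $H=T+\log(C_cT)+o(1)$. Integrating in $T$ yields
$$\frac{\ell}{C_c}=\frac{T^2}2+T\log(C_cT)+(k_c-1)T+o(T)=\frac{H^2}2+(k_c-1)H+o(H).$$
Take $\delta=t(v)$. Then $H=\log(t(v)/v)+o(1)$, and
$$\log\frac1v=\ell+H+o(1)=\frac{C_c}2\Big(H+k_c-1+\frac1{C_c}+o(1)\Big)^2.$$
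Therefore
$$\log\frac{t(v)}v=\sqrt{\frac2{C_c}\log\frac1v}+1-k_c-\frac1{C_c}+o(1).$$
This completes the proof of Theorem 1. ∎
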